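\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BEC}{\mathrm{BEC}}
\allowdisplaybreaks

\begin{document}
\title{Polar Codes Scale Best on the Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how quickly the rate of a polar code can approach the capacity $I(W)$ of a binary memoryless symmetric channel $W$ under successive cancellation decoding. We show that, unless $W$ is an erasure channel, the block error probability tends to one at all rates $R\geq I(W)-\alpha N^{-1/3.66}$, where $N$ is the block-length and $\alpha>0$ depends on $W$. The scaling exponent of every erasure channel is known to be at most $3.639$. Hence erasure channels polarize faster than all other channels, as conjectured by Goli, Hassani and Urbanke, and they do so by a universal margin. We also show that every exponent below the erasure exponent is a universal lower bound, with constants that depend on the channel only through its capacity. The best previous universal bound was $3.579$, and it concerned the union bound rather than the error probability itself.
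\end{abstract}

\section{Introduction}
Polar codes achieve the capacity of every binary memoryless symmetric (BMS) channel under successive cancellation (SC) decoding \cite{Ari09}. At a fixed rate below capacity, their block error probability decays roughly like $2^{-\sqrt N}$ in the block-length $N$ \cite{AT09}.

If the error probability is fixed instead, the gap to capacity closes like $N^{-1/\mu}$, where the scaling exponent $\mu$ depends on the channel. For the binary erasure channel (BEC), numerical computation gives $\mu\approx3.627$ \cite{KMTU10}, and $\mu\leq3.639$ is proved in \cite{MHU16}. For general BMS channels, the upper bounds $4.714$ and $4.63$ are given in \cite{MHU16} and \cite{WLVG}. In the other direction, Goli, Hassani and Urbanke \cite{GHU12} proved $\mu\geq3.553$ for all BMS channels. Hassani, Alishahi and Urbanke \cite{HAU14} raised this to $3.579$, which to our knowledge is the best bound so far. Both papers replace the error probability by the union bound, and both conjecture that the BEC is the best channel. Lower bounds on the true error probability are studied in \cite{BT13} for the BEC and in \cite{ST17} for general channels.

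In this paper we prove that the BEC is strictly the best channel, and we do so for the true error probability. We first fix the notation and collect the facts that we need.

\subsection{Preliminaries}
Let $W:\{0,1\}\to\mathcal Y$ be a BMS channel with uniform input and output $Y$. We write $I(W)$ for its capacity, $H(W)=1-I(W)$ for its entropy, and $E(W)\leq H(W)/2$ for its maximum-likelihood error probability. The symbol $\log$ denotes the binary logarithm and $h_2$ the binary entropy function. For continuous alphabets, sums over $\mathcal Y$ are to be read as integrals.

The channel is described by the law of
\[
X=\Bigl(\frac{W(Y|0)-W(Y|1)}{W(Y|0)+W(Y|1)}\Bigr)^2\in[0,1].
\]
We call $W$ an \emph{erasure channel} if $X\in\{0,1\}$ almost surely, that is, if $W$ is equivalent to a BEC. The moments $m_k=\EE X^k$ are non-increasing in $k$, and the Taylor series of $h_2$ gives
\begin{equation}\label{series}
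I(W)=\sum_{k\geq1}c_km_k,\qquad c_k=\frac1{(2\ln2)\,k(2k-1)},\qquad\sum_{k\geq1}c_k=1.
\end{equation}
Throughout, we use the abbreviations
\[
h=H(W),\qquad u=h(1-h),\qquad M=1-m_1,\qquad V=\sum_{k\geq1}c_k\bigl(m_k-I(W)\bigr)^2 .
\]
We define $p\in[0,\frac12]$ by $h=h_2(p)$ and put $\omega=p(1-p)$. From $m_1^k\leq m_k\leq m_1$ and \eqref{series} we get
\begin{equation}\label{Mb}
4\omega\leq M\leq h.
\end{equation}
Finally, we measure the distance of $W$ from the erasure channels by
\begin{equation}\label{Sdef}
S=S(W)=\EE\,\psi(X),\qquad\psi(x)=\frac{x(1-x)}{1+r(1-x)},\qquad r=\frac{15}2 .
\end{equation}
Thus $0\leq S\leq1$, and $S=0$ exactly when $W$ is an erasure channel.

\subsection{Channel transform}
Let $W\to(W^-,W^+)$ be Ar\i kan's transform, and let $X_1,X_2$ be independent copies of $X$. The variable $X$ of $W^-$ is distributed as $X_1X_2$. That of $W^+$ equals
\begin{equation}\label{plus}
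\Bigl(\frac{\sqrt{X_1}\pm\sqrt{X_2}}{1\pm\sqrt{X_1X_2}}\Bigr)^2\quad\text{with conditional probability}\quad\frac{1\pm\sqrt{X_1X_2}}2 .
\end{equation}
Hence $I(W^-)=\sum_kc_km_k^2\leq m_1I(W)\leq I(W)^2/c_1$. Together with the chain rule $H(W^-)+H(W^+)=2h$, this gives
\begin{equation}\label{Hpm}
H(W^+)=h^2+V,\qquad 1-H(W^-)=(1-h)^2+V\leq(2\ln2)(1-h)^2 .
\end{equation}
We use two published bounds on information combining. The first is $H(W^-)-h\geq\frac34h(1-h)$ \cite{GX15}, which by \eqref{Hpm} reads
\begin{equation}\label{GX}
V\leq u/4 .
\end{equation}
The second says that, for given $h$, the binary symmetric channel maximizes $H(W^+)$ \cite[Theorem 4.141]{RiU08}. Thus
\[
H(W^+)\leq2\omega+(1-2\omega)\,h_2\Bigl(\frac{p^2}{1-2\omega}\Bigr)\leq2\omega+h_2(p^2).
\]
For $0<p\leq10^{-3}$ we have $h_2(p^2)\leq p^2\log(e/p^2)\leq0.03\,\omega$. Since $h\geq\omega\log(1/\omega)$, it follows that
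\begin{equation}\label{small}
\frac{H(W^+)}h\leq\frac{2.03}{\log(1/\omega)}\qquad(0<p\leq10^{-3}).
\end{equation}

\subsection{Polarization process}
Let $W_0=W$, and let $W_{n+1}$ be $W_n^-$ or $W_n^+$ according to a fair coin. For a function $\Phi$ of a channel, put $\T\Phi(W)=\frac12[\Phi(W^-)+\Phi(W^+)]$, so that $\EE\,\Phi(W_n)=\T^n\Phi(W)$. We write
\[
H_n=H(W_n),\qquad J_n=H_n(1-H_n),\qquad\Gamma_n=\EE J_n .
\]
By \eqref{Hpm}, $H_1=h\pm(u-V)$, so $\EE J_1=u-(u-V)^2\in[\frac34u,u]$. Applying this to $W_n$ gives
\begin{equation}\label{34}
\tfrac34\Gamma_n\leq\Gamma_{n+1}\leq\Gamma_n .
\end{equation}

\subsection{Polar codes}
Let $N=2^n$. A uniform vector $\mathbf U\in\{0,1\}^N$ is multiplied by Ar\i kan's matrix and sent over $N$ copies of $W$, with output $\mathbf Y$. The $N$ equally likely values of $W_n$ are the channels $W_N^{(i)}$ from $U_i$ to $(\mathbf Y,U_1,\dots,U_{i-1})$. A code of rate $R$ is specified by an information set $\mathcal I$ of size $NR$, and the remaining bits are frozen. We let $P_e$ be its block error probability under SC decoding, with ties broken by fair coins. By symmetry, $P_e$ depends neither on the message nor on the frozen values. Moreover \cite{Ari09},
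\begin{equation}\label{union}
P_e\leq\sum_{i\in\mathcal I}E(W_N^{(i)}).
\end{equation}
The polar code of rate $R$ uses the set $\mathcal I$ that minimizes this sum.

For $\epsilon\in(0,1)$, let $\Delta_N$ be $I(W)$ minus the largest rate at which the polar code has $P_e\leq\epsilon$. The \emph{scaling exponent} $\mu(W)$ is the infimum of all $\mu>0$ such that $\Delta_N\leq N^{-1/\mu}$ for all large $N$. Lemma~\ref{gap} shows that it does not depend on $\epsilon$. We put
\[
\mu_{\BEC}=\inf_{0<z<1}\mu(\BEC(z)).
\]
Mondelli, Hassani and Urbanke \cite[Theorem 2]{MHU16} proved that
\begin{equation}\label{MHU}
\mu(\BEC(z))\leq3.639\qquad\text{for all }z\in(0,1).
\end{equation}

\subsection{Main results}
\begin{theorem}\label{main}
Let $W$ be a BMS channel with $I(W)\in(0,1)$. Suppose that either
\begin{itemize}
\item[(a)] $W$ is not an erasure channel and $\mu=3.66$, or
\item[(b)] $W$ is arbitrary and $2<\mu<\mu_{\BEC}$.
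\end{itemize}
Then there is an $\alpha>0$ such that, for every $N=2^n$ and every information set of size $NR$,
\begin{equation}\label{concl}
R\geq I(W)-\frac{\alpha}{N^{1/\mu}}\qquad\text{implies}\qquad P_e\geq1-\exp\Bigl(-\frac{\alpha^2}{36}N^{1-2/\mu}\Bigr).
\end{equation}
In case (a) one can take $\alpha=c\,u^{6/5}S^{1/25}$ with an absolute constant $c>0$. In case (b) one can take $\alpha=c(\mu)\,u^{3/2}$ with $c(\mu)>0$.
\end{theorem}

\begin{corollary}\label{cor}
For every BMS channel $W$ that is not an erasure channel, and every $z\in(0,1)$,
\[
\mu(\BEC(z))\leq3.639<3.66\leq\mu(W).
\]
In particular, the infimum of $\mu(W)$ over all BMS channels with $I(W)\in(0,1)$ equals $\mu_{\BEC}$.
\end{corollary}

We add four comments.

1) The corollary proves the conjecture in the second open problem of \cite{GHU12} that the BEC polarizes faster than every other BMS channel. The theorem also settles the first open problem there, because \eqref{concl} concerns $P_e$ itself. By \eqref{union}, the corresponding statements for the union bound follow.

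2) Part (b) is false for every $\mu>\mu_{\BEC}$, so its range is optimal up to the endpoint. In \cite{GHU12}, an increasing sequence $\mu_m$ of lower bounds for the BEC is constructed, and $\mu_m$ is shown to be universal provided that a certain polynomial of degree $2^{m+1}$ is concave. By \cite[Lemma 3]{GHU12} and Lemma~\ref{gap} below, $\mu_{\BEC}\geq\mu_m$ for every $m$, so concavity is no longer needed. For example, the value $\mu_{16}\approx3.614$ reported there is now a universal lower bound. We do not certify the numerical value $\mu_{\BEC}\approx3.627$, which is a question about the BEC alone.

3) The idea behind (a) is that the erasure channels repel the polarization process. Close to them, $S$ is nearly a martingale while $\Gamma_n$ decays, so $S$ grows relative to $u$. Far from them, $V$ is appreciable, and by \eqref{Hpm} the entropy takes shorter steps. A test function of the form $F(h)S^{1/25}$ gains in both regimes.

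4) The use of test functions comes from \cite{GHU12,HAU14,MHU16}. The idea of showing that the process stays away from an extremal family of channels is used in \cite{WLVG} and \cite{DGGLW} to obtain \emph{upper} bounds on scaling exponents. Our passage to $P_e$ adapts the smoothing method of Liu, van Handel and Verd\'u \cite{LHV} to sequential decisions.

Section~\ref{speed} bounds $\Gamma_n$ from below. Section~\ref{proof} turns these bounds into Theorem~\ref{main}, and Section~\ref{open} lists the questions that remain.

\section{Universal lower bounds on the speed of polarization}\label{speed}
We construct functions $\Phi$ that satisfy $\T\Phi\geq\theta\Phi$ with $\theta$ as large as possible. We treat the erasure channels first and the other channels next, and then combine the two.

\subsection{Binary erasure channel}
For $W=\BEC(h)$ we have $\Gamma_n=f_n(h)$, where the polynomials $f_n$ are given by
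\[
f_0(h)=h(1-h),\qquad f_{n+1}(h)=\tfrac12\bigl[f_n(h^2)+f_n(2h-h^2)\bigr].
\]

\begin{lemma}\label{bec}
Suppose that $0<\theta<\limsup_nf_n(h)^{1/n}$ for every $h\in(0,1)$. Then there are a Lipschitz function $g$ on $[0,1]$ and a constant $C$ such that $f_0\leq g\leq Cf_0$ and
\[
\tfrac12\bigl[g(h^2)+g(2h-h^2)\bigr]\geq\theta g(h)\qquad(0\leq h\leq1).
\]
\end{lemma}
\begin{IEEEproof}
Each $f_k/f_0$ is a polynomial, and $f_1/f_0=1-h(1-h)$ exceeds $\theta$ at both endpoints. Hence the relatively open sets $\{f_k/f_0>\theta^k\}$, $k\geq1$, cover $[0,1]$. By compactness, those with $k\leq m$ cover it for some $m$. Put $g=\max_{0\leq k<m}\theta^{-k}f_k$. This function is Lipschitz, and $f_0\leq g\leq\theta^{-m}f_0$ by \eqref{34}. Finally,
\[
\tfrac12\bigl[g(h^2)+g(2h-h^2)\bigr]\geq\theta\max_{1\leq k\leq m}\theta^{-k}f_k(h)\geq\theta g(h),
\]
because the maximum in the middle is at least $f_0(h)$ by the choice of $m$.
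\end{IEEEproof}

\subsection{Distance from the erasure channels}
We now bound how much $S$ can shrink in one step. Put
\[
\eta(x)=\frac x2+\frac{x^2}{2(1+2r(1-x))}.
\]

\begin{lemma}\label{Srec}
For every BMS channel,
\[
S(W^-)\geq2S\,\EE\,\eta(X),\qquad S(W^+)\geq2S\max\{M-3S,\;M/8\}.
\]
\end{lemma}
\begin{IEEEproof}
For the first bound it suffices to prove $\psi(xy)\geq\psi(x)\eta(y)+\psi(y)\eta(x)$ on $[0,1]^2$. Let $P=r(1-x)$ and $Q=r(1-y)$, and write $r\psi(x)=x\nu(x)$ with $\nu(x)=P/(1+P)$. The inequality follows from
\begin{equation}\label{minus}
\Bigl[\nu(xy)-\nu(x)-\frac{x\nu(y)}{1+2P}\Bigr]+\Bigl[\nu(xy)-\nu(y)-\frac{y\nu(x)}{1+2Q}\Bigr]\geq0 .
\end{equation}
Since $r(1-xy)=P+xQ\leq P+Q$, the first bracket is at least
\[
\frac{xQ}{(1+P)(1+P+Q)}-\frac{xQ}{(1+Q)(1+2P)}=\frac{PQ(Q-P)}{(1+P)(1+Q)(1+P+Q)}\cdot\frac x{1+2P}.
\]
The second bracket has the symmetric bound. Both $Q-P$ and $\frac x{1+2P}-\frac y{1+2Q}$ have the sign of $x-y$, so \eqref{minus} holds.

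For the second bound, put $q=(1-x)(1-y)$ and $t_\pm=1\pm\sqrt{xy}$, so that $(\sqrt x\pm\sqrt y)^2=t_\pm^2-q$. Given $X_1=x$ and $X_2=y$, the mean of $\psi$ under \eqref{plus} is zero if $q=0$. Otherwise it equals $qB$, where
\begin{equation}\label{B1}
B=\frac12\sum_\pm\frac{t_\pm^2-q}{t_\pm(t_\pm^2+rq)}
=\frac1{2r}\sum_\pm\Bigl[\frac{(1+r)t_\pm}{t_\pm^2+rq}-\frac1{t_\pm}\Bigr]
=\frac1r\Bigl[\frac{(1+r)(1-xy+rq)}{(1-xy+rq)^2+4rqxy}-\frac1{1-xy}\Bigr].
\end{equation}
Let $\xi=x/(1+P)$ and $\zeta=y/(1+Q)$, and set
\[
\Sigma=\xi+\zeta,\qquad\Pi=\xi\zeta,\qquad\Theta=(1-\xi)(1-\zeta),\qquad D=(1+r\xi)(1+r\zeta).
\]
As $\psi(x)=(1-x)\xi$, the means of $q\Sigma$ and $q\Pi$ are $2SM$ and $S^2$. It therefore suffices to show that $B\geq\Sigma/8$ and $B\geq\Sigma-6\Pi$.

The first expression in \eqref{B1} and $t_\pm\leq2$ give $B\geq(x+y)/(8(1+rq))\geq\Sigma/8$. Next, substituting $x=(1+r)\xi/(1+r\xi)$ and its analogue for $y$ gives
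\begin{gather*}
Dxy=(1+r)^2\Pi,\qquad Dq=\Theta,\\
D(1-xy+rq)=(1+r)(1-\Pi),\qquad D(1-xy)=1-\Pi+r(\Sigma-2\Pi).
\end{gather*}
The last expression in \eqref{B1} becomes
\[
B=\frac{\Sigma-6\Pi+3\Sigma\Pi-2\Pi^2}{(1-xy)\bigl[(1-\Pi)^2+4r\Pi\Theta\bigr]}.
\]
We have $D(1-xy)\leq1+r-r\Theta$, so $4r\Theta D(1-xy)\leq(1+r)^2$. Multiplying by $\Pi/D$ gives $4r\Pi\Theta(1-xy)\leq xy$. Hence the denominator of $B$ is at most one. The numerator is nonnegative because $B\geq0$, and it is at least $\Sigma-6\Pi$. This finishes the proof.
\end{IEEEproof}

The next lemma shows that these factors can fall much below their erasure values $1-h$ and $h$ only if $V$ is large.

\begin{lemma}\label{CS}
For every BMS channel,
\[
M\geq h-\tfrac58\sqrt V,\qquad M-3S\geq h-1.6\sqrt V,\qquad\EE\,\eta(X)\geq1-h-1.6\sqrt V.
\]
\end{lemma}
\begin{IEEEproof}
If $\sum_kb_k=1$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_kb_km_k-I(W)\Bigr|=\Bigl|\sum_k(b_k-c_k)(m_k-I(W))\Bigr|\leq\sqrt V\Bigl(\sum_k\frac{b_k^2}{c_k}-1\Bigr)^{1/2}.
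\]
We apply this to the Taylor coefficients of the three functions
\[
x,\qquad x+3\psi(x)=\frac{23}{17}x-\frac{12}{289}\sum_{k\geq2}\Bigl(\frac{15}{17}\Bigr)^{k-2}x^k,\qquad\eta(x)=\frac x2+\frac1{32}\sum_{k\geq2}\Bigl(\frac{15}{16}\Bigr)^{k-2}x^k .
\]
Let $\sigma(t)=\sum_{k\geq2}k(2k-1)t^{k-2}=(6-3t+t^2)/(1-t)^3$. The three values of $\sum_kb_k^2/c_k$ are $2\ln2<1+(\frac58)^2$,
\[
2\ln2\Bigl[\Bigl(\frac{23}{17}\Bigr)^2+\Bigl(\frac{12}{289}\Bigr)^2\sigma\Bigl(\frac{225}{289}\Bigr)\Bigr]<3.48,\qquad
2\ln2\Bigl[\frac14+\frac1{1024}\,\sigma\Bigl(\frac{225}{256}\Bigr)\Bigr]<3.51 .
\]
The last two are below $1+1.6^2=3.56$.
\end{IEEEproof}

\subsection{Channels other than the erasure channel}
Define
\begin{equation}\label{Phi}
F(x)=[x(1-x)]^{0.7}\exp\bigl(0.088\,[x^5+(1-x)^5]\bigr),\qquad\Phi(W)=F(H(W))\,S(W)^{0.04},
\end{equation}
and let $\lambda=2^{-1/3.66}$. Note that $F(x)=F(1-x)$, that $\Phi(W)\leq\sqrt u$, and that
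\begin{equation}\label{lam}
2\lambda<e^{0.5038}<1.655 .
\end{equation}
Our aim is to prove $\T\Phi\geq\lambda\Phi$. We need two inequalities in one variable. The first describes the limit of channels close to the BEC, where $V$ is negligible and $S$ is multiplied by $2h$ or by $2(1-h)$. Put
\[
\beta(x)=\frac{(2x)^{0.04}F(x^2)}{xF(x)}.
\]
Below, $\sum_x$ denotes the sum of the two terms $x=h$ and $x=1-h$.

\begin{lemma}\label{base}
For $0<h\leq\frac12$ and $z=1-2h$,
\[
\beta(h)\geq(1+0.19z)\,\beta(1-h),\qquad\sum_xx\beta(x)\geq e^{0.507}.
\]
\end{lemma}
\begin{IEEEproof}
Let $t=z^2=1-4u$ and $u_x=x^2(1-x^2)=ux(1+x)$. Since $x^5+(1-x)^5=1-5u(1-u)$,
\begin{equation}\label{lnb}
\ln\beta(x)=0.04\ln2-0.26\ln x+0.7\ln(1+x)+0.44\,[u(1-u)-u_x(1-u_x)].
\end{equation}
We have $u_{1-h}-u_h=2uz$ and $u_{1-h}+u_h=2u(1-u)$. Hence $d=\ln(\beta(h)/\beta(1-h))$ satisfies
\begin{align*}
d&=0.26\ln\frac{1+z}{1-z}-0.7\ln\frac{3+z}{3-z}+0.88\,uz\,[1-2u(1-u)]\\
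&=z\Bigl[\sum_{k\geq0}\frac{0.52-1.4\cdot3^{-2k-1}}{2k+1}\,t^k+0.0275\,(5-3t-t^2-t^3)\Bigr].
\end{align*}
Comparing coefficients gives $d\geq d_0:=z(0.19+0.07t+0.07t^2)$, which proves the first claim.

For the second claim, write
\[
\ln\sum_xx\beta(x)=\sum_xx\ln\beta(x)+L(d),\qquad L(s)=\ln(he^s+1-h)-hs .
\]
Here $L(0)=L'(0)=0$ and $L''(s)=w(1-w)$ with $w=he^s/(he^s+1-h)$. So $L$ increases on $[0,\infty)$, and $L''\geq u$ on $[0,\ln\frac{1-h}h]$. This interval contains $d_0$, and therefore
\[
L(d)\geq\tfrac12ud_0^2\geq\tfrac18t(1-t)(0.036+0.026t+0.03t^2).
\]
For the logarithmic terms of \eqref{lnb} we use
\begin{align*}
-\sum_xx\ln x&=\ln2-\sum_{k\geq1}\frac{t^k}{2k(2k-1)}\geq\ln2-\frac t2-\frac{t^2}{12}-\frac{t^3}{30}-\frac{t^4}{56}-0.0587\,t^5,\\
\sum_xx\ln(1+x)&=\ln\frac32+\sum_{k\geq1}\Bigl(\frac3{2k-1}-\frac1{2k}\Bigr)\frac{t^k}{9^k}\geq\ln\frac32+\frac{5t}{18}+\frac{t^2}{108}.
\end{align*}
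Also, $\sum_xxu_x=u(2-5u)$ and $\sum_xxu_x^2=u^2(4-16u+9u^2)$, so
\[
\sum_xx\,[u(1-u)-u_x(1-u_x)]=\frac{9-36t-10t^2+28t^3+9t^4}{256}.
\]
Adding these contributions and rounding each coefficient down, we obtain
\begin{align*}
10^4\Bigl(\ln\sum_xx\beta(x)-0.507\Bigr)&\geq2.3+70t-337t^2+399t^3+70t^4-153t^5\\
&=t(7t-3)^2(7.5-1.4t-3.2t^2)+3.8t^5\\
&\qquad+(2.3+4.2t^4)+(2.5t+1.5t^3)-9.4t^2 .
\end{align*}
This is nonnegative on $[0,1]$, since $2.3+4.2t^4\geq6.2t^2$ and $2.5t+1.5t^3\geq3.8t^2$ by the AM--GM inequality.
\end{IEEEproof}

The second inequality weighs the loss allowed by Lemma~\ref{CS} against the gain in \eqref{Hpm}. Put
\[
\Lambda(v)=\max\Bigl\{1-1.6v,\ \frac18\Bigl(1-\frac58v\Bigr),\ \frac1{24}\Bigr\}.
\]

\begin{lemma}\label{trade}
For $0\leq v\leq\sqrt{22}$,
\[
(1+v^2)^{0.7}\Lambda(v)^{0.04}\geq e^{-0.0032}(1+0.31v^2).
\]
\end{lemma}
\begin{IEEEproof}
Let $G(t)=0.7\ln(1+t)-\ln(1+0.31t)$. We must show that $G(v^2)+0.04\ln\Lambda(v)\geq-0.0032$. From
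\[
G'(t)=\frac{0.39-0.093t}{(1+t)(1+0.31t)}
\]
we see that $G$ is increasing and concave on $[0,4]$, and unimodal on $[0,\infty)$.

For $0<v\leq0.575$, write $G(v^2)+0.04\ln(1-1.6v)=\kappa(v)v^2-0.064v$. The function
\[
\kappa(v)=\frac{G(v^2)}{v^2}-0.04\sum_{k\geq2}\frac{1.6^kv^{k-2}}k
\]
is decreasing. Evaluating it at the right endpoint of each interval below gives the lower bound $\kappa_0$.
\[
\begin{array}{c|cccc}
v&[0,0.15]&[0.15,0.3]&[0.3,0.52]&[0.52,0.575]\\\hline
\kappa_0&0.321&0.287&0.181&0.115\\
\min(\kappa_0v^2-0.064v)\geq&-0.0032&-0.0032&-0.0030&-0.0022
\end{array}
\]
For $0.575\leq v\leq0.68$, we have $G(v^2)\geq G(0.575^2)>0.1023$ and $0.04\ln\Lambda(v)\geq0.04\ln(0.575/8)>-0.1054$. For $0.68\leq v\leq\sqrt{22}$, we have $G(v^2)\geq\min\{G(0.68^2),G(22)\}>0.13>0.04\ln24$.
\end{IEEEproof}

\begin{lemma}\label{key}
For every BMS channel, $\T\Phi(W)\geq\lambda\Phi(W)$.
\end{lemma}
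\begin{IEEEproof}
We may assume that $S>0$, and hence that $0<h<1$. Note that $0.0114<h_2(10^{-3})<0.0115$.

\emph{Case 1: $p\geq10^{-3}$.} The ratio $h/(4\omega)=\sum_kc_k\sum_{j=0}^{k-1}(1-2p)^{2j}$ decreases in $p$ and is less than $3$ at $p=10^{-3}$. So $M\geq h/3$ by \eqref{Mb}. Also, $\EE\,\eta(X)\geq m_1/2\geq(1-h)/2$.

Let $(W',x)$ be either $(W^+,h)$ or $(W^-,1-h)$. Put $\tau=V/u\leq\frac14$ and $v=\sqrt V/x$, so that $v^2=\tau(1-x)/x$. Then $v^2\leq22$, by \eqref{GX} for $W^+$ and by \eqref{Hpm} for $W^-$. The two bounds above, \eqref{Hpm}, and Lemmas~\ref{Srec} and~\ref{CS} give
\[
F(H(W'))=F(x^2+V),\qquad S(W')\geq2xS\,\Lambda(v).
\]
By concavity,
\begin{equation}\label{chord}
(1-s)^{0.7}\geq1-0.714s\qquad(0\leq s\leq\tfrac18).
\end{equation}
The function $s^5+(1-s)^5$ is convex, with derivative at least $-5(1-s)^4$. Moreover, $0.44\,x(1-x^2)^4\leq0.092$, the maximum being at $x=\frac13$. Hence
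\[
\frac{F(x^2+V)}{F(x^2)}\geq(1+v^2)^{0.7}\Bigl(1-\frac{\tau x}{1+x}\Bigr)^{0.7}e^{-0.44(1-x^2)^4V}\geq(1+v^2)^{0.7}\bigl(1-\tau K(x)\bigr),
\]
where $K(x)=0.714\frac x{1+x}+0.092(1-x)$. Lemma~\ref{trade} now yields
\begin{equation}\label{child}
\frac{\Phi(W')}{\Phi(W)}\geq e^{-0.0032}\beta(x)\bigl(x+0.31\tau(1-x)\bigr)\bigl(1-\tau K(x)\bigr)\geq e^{-0.0032}\beta(x)\bigl(x+\tau\varphi(x)\bigr),
\end{equation}
with $\varphi(x)=0.31(1-x)-K(x)\bigl(x+0.0775(1-x)\bigr)$.

We claim that $\sum_x\beta(x)\varphi(x)\geq0$. The claim is symmetric in $h$ and $1-h$, so in proving it we take $h\leq\frac12$ and $z=1-2h$. The function
\[
\sum_x\varphi(x)=0.31-0.714\,\frac{1-0.7675u}{2+u}-0.092\,(0.0775+1.845u)
\]
is concave in $u$. It equals $0.00399$ at $u=\frac14$ and $-0.05413$ at $u=0$, so it is at least $0.00399-0.05812z^2$. Next, $K$ is increasing and $K(\frac12)=0.284$, which gives
\[
\varphi(h)\geq0.31(1-h)-0.284\,(0.0775+0.9225h)\geq0.287z.
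\]
By the first part of Lemma~\ref{base},
\[
\frac{\sum_x\beta(x)\varphi(x)}{\beta(1-h)}\geq\sum_x\varphi(x)+0.19z\,\varphi(h)\geq0.00399-0.00359z^2>0 .
\]
This proves the claim. Summing \eqref{child} over the two channels and using the second part of Lemma~\ref{base}, we get $2\T\Phi(W)/\Phi(W)\geq e^{0.5038}>2\lambda$.

\emph{Case 2: $p<10^{-3}$.} Put $y=H(W^+)/h$, so that $H(W^-)=(2-y)h$. By \eqref{Hpm} and \eqref{small}, $h\leq y<0.204$. The function $F(s)/s^{0.7}$ decreases on $(0,\frac12]$, and $S(W^+)\geq\omega S$ by Lemma~\ref{Srec} and \eqref{Mb}. Hence
\[
\Phi(W^+)/\Phi(W)\geq y^{0.7}\omega^{0.04}.
\]
The convex function $\eta$ has $\eta(1)=1$ and $\eta'(1)=9$, so $\EE\,\eta(X)\geq1-9M\geq1-9h$. Using \eqref{chord} and $h<0.0115$, we obtain
\begin{align*}
\frac{\Phi(W^-)}{\Phi(W)}&\geq2^{0.74}\Bigl(1-\frac y2\Bigr)^{0.7}\Bigl(1-\frac h{1-h}\Bigr)^{0.7}e^{-0.44h}(1-9h)^{0.04}\\
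&\geq1.67\,(1-0.357y-0.73h-0.44h-0.41h)\geq1.67-0.6y-2.7h .
\end{align*}
By \eqref{lam}, it remains to prove
\begin{equation}\label{rest}
y^{0.7}\omega^{0.04}-0.6y\geq2.7h-0.015 .
\end{equation}

Suppose first that $p\geq10^{-5}$. Then $\omega^{0.04}\geq0.6$. The function $y^{0.7}-y$ increases on $[0,0.204]$, and $h^{-0.3}>3.8$. So the left side of \eqref{rest} is at least $0.6(h^{0.7}-h)\geq1.68h\geq2.7h-0.015$.

Suppose now that $p<10^{-5}$. Then $2.7h<0.0006$, and \eqref{small} gives $y<0.123$ and $\omega^{0.04}\geq2^{-1/(12y)}$. It suffices to show that $y(0.6-\rho(y))\leq0.0144$, where $\rho(y)=y^{-0.3}2^{-1/(12y)}$. The function $\rho$ increases on $(0,0.19]$. The bound is trivial for $y\leq0.024$. It follows from $\rho(0.024)>0.27$ for $0.024\leq y\leq0.04$, and from $\rho(0.04)>0.6$ for $y\geq0.04$.
\end{IEEEproof}

\subsection{BMS channels}
To pass from $\Phi$ back to $\Gamma_n$, we show that small powers of $J_n$ have means of the same order as $\Gamma_n$. A related argument for the Bhattacharyya process appears in \cite{MHU16}.

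\begin{lemma}\label{tight}
For each $\gamma\in(0,\frac12]$ there is a constant $C_\gamma$ such that $\EE J_n^\gamma\leq C_\gamma u^{\gamma-1}\Gamma_n$ for all $n$ and all BMS channels with $u>0$.
\end{lemma}
\begin{IEEEproof}
Both values of $J_1/u$ are at most $2$. By \eqref{Hpm} and \eqref{small}, the smaller one tends to zero as $u\to0$, uniformly in $W$. Since $2^{\gamma-1}<0.71$, there is a $\delta=\delta(\gamma)>0$ such that $\EE J_1^\gamma\leq0.72u^\gamma$ whenever $u<\delta$. Thus $\EE J_1^\gamma\leq0.72u^\gamma+u/\delta$ for every channel. We apply this to $W_n$ and use \eqref{34}. The ratios $s_n=\EE J_n^\gamma/\Gamma_n$ then satisfy $s_{n+1}\leq0.96s_n+4/(3\delta)$. Hence $s_n\leq\max\{u^{\gamma-1},100/(3\delta)\}$, and the claim follows because $u^{\gamma-1}\geq1$.
\end{IEEEproof}

\begin{lemma}\label{BMS}
Let $W$ be a BMS channel with $u>0$, and let $n\geq0$.
\begin{itemize}
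\item[(a)] We have $\Gamma_n\geq C_{1/2}^{-1}\,u^{6/5}S^{1/25}\lambda^n$.
\item[(b)] If $\theta<\lambda$ satisfies the hypothesis of Lemma~\ref{bec}, then $\Gamma_n\geq c\,u^{3/2}\theta^n$, where $c>0$ depends only on $\theta$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
By Lemmas~\ref{key} and~\ref{tight},
\[
\lambda^nu^{0.7}S^{0.04}\leq\EE\,\Phi(W_n)\leq\EE\sqrt{J_n}\leq C_{1/2}\,u^{-1/2}\Gamma_n,
\]
which is (a).

For (b), we first compare $V$ with $\Phi$. Since $x-x^k\leq kx(1-x)\leq(1+r)k\psi(x)$,
\[
V\leq\sum_kc_k(m_1-m_k)^2\leq\sum_kc_k\sqrt{m_1-m_k}\leq\sqrt{(1+r)S}\,\sum_kc_k\sqrt k,
\]
and the last series converges. Also $V\leq u\leq1$. Therefore $V\leq u^{0.7}V^{0.08}\leq C'\Phi(W)$ for an absolute constant $C'$.

Let $g$ be given by Lemma~\ref{bec}, with Lipschitz constant $L_g$, and put
\[
\Psi(W)=g(H(W))+A\,\Phi(W),\qquad A=\frac{L_gC'}{\lambda-\theta}.
\]
By \eqref{Hpm} and Lemma~\ref{key},
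\[
\T\Psi(W)\geq\theta g(h)-L_gV+A\lambda\Phi(W)\geq\theta\Psi(W).
\]
Moreover, $u\leq\Psi(W)\leq C''\sqrt u$ for every channel, where $C''$ depends only on $\theta$. Hence $\theta^nu\leq C''\,\EE\sqrt{J_n}$, and Lemma~\ref{tight} gives (b).
\end{IEEEproof}

\section{Proof of Theorem~\ref{main}}\label{proof}
We now relate $\Gamma_n$ to the error probability. We use the following case of the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS13}. On a product probability space, let $\mathsf N_tf(\mathbf y)$ be the mean of $f$ after each coordinate of $\mathbf y$ has been resampled independently with probability $t\in(0,1)$. Then, for $0\leq f\leq1$,\footnote{The first inequality is $\|\mathsf N_tf\|_0\geq\|f\|_t$. It is stated in \cite{MOS13} for positive functions on finite spaces. The general case follows by adding a small constant to $f$ and approximating each coordinate by finite partitions.}
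\begin{equation}\label{rhc}
\EE\ln\mathsf N_tf\geq\frac1t\ln\EE f^t\geq\frac1t\ln\EE f .
\end{equation}

\begin{lemma}\label{conv}
Consider any information set $\mathcal I$ of size $NR$ with $P_e<1$, and put $\ell=\ln\frac1{1-P_e}$. Then
\[
\sum_{i\in\mathcal I}H(W_N^{(i)})\leq3\sqrt{N\ell}\qquad\text{and}\qquad I(W)-R\geq\Gamma_n-6\sqrt{\ell/N}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\mathbf a\in\{0,1\}^N$. For $j\in\mathcal I$, let $\delta_j(\mathbf a,\mathbf y)$ be the probability that the SC rule outputs $a_j$ when it is given $\mathbf y$ and $a_1,\dots,a_{j-1}$. Put $\chi_i=\prod_{j\in\mathcal I,\,j\leq i}\delta_j$. The decoder succeeds exactly when each decision based on the true past is correct. Thus $\EE[\chi_N(\mathbf a,\mathbf Y)\,|\,\mathbf U=\mathbf a]=e^{-\ell}$ for every $\mathbf a$.

Fix $t\in(0,1)$ and define
\[
Q_i(\mathbf a,\mathbf y)=\sum_{\mathbf y'}\chi_i(\mathbf a,\mathbf y')\prod_{j=1}^N\Bigl[(1-t)\mathbf 1_{\{y'_j=y_j\}}+tW(y'_j|0)+tW(y'_j|1)\Bigr].
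\]
Then $Q_0=(1+t)^N$. Given $\mathbf U=\mathbf a$, the law of $\mathbf Y$ is a product measure, and the kernel above dominates its resampling kernel. So $Q_N(\mathbf a,\cdot)\geq\mathsf N_t\chi_N(\mathbf a,\cdot)>0$, and \eqref{rhc} gives $\EE\ln Q_N(\mathbf U,\mathbf Y)\geq-\ell/t$.

The function $Q_i$ depends only on $\mathbf y$ and $a_1,\dots,a_i$. If $i\notin\mathcal I$, then $Q_i=Q_{i-1}$. If $i\in\mathcal I$, then $\sum_{a_i}Q_i=Q_{i-1}$, so $Q_i/Q_{i-1}$ is a conditional distribution for $a_i$ given $\mathbf y,a_1,\dots,a_{i-1}$. Entropy is at most cross-entropy, and therefore
\[
\ln2\sum_{i\in\mathcal I}H(W_N^{(i)})\leq\sum_{i=1}^N\EE\ln\frac{Q_{i-1}(\mathbf U,\mathbf Y)}{Q_i(\mathbf U,\mathbf Y)}\leq Nt+\frac\ell t .
\]
If $\ell<N$, the infimum of the right side over $t$ is $2\sqrt{N\ell}$, and the first claim follows. If $\ell\geq N$, that claim is trivial.

For the second claim, write $h_i=H(W_N^{(i)})$. Since $\sum_i(1-h_i)=NI(W)$,
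\[
N(I(W)-R)=\sum_{i\notin\mathcal I}(1-h_i)-\sum_{i\in\mathcal I}h_i\geq\sum_{i=1}^Nh_i(1-h_i)-2\sum_{i\in\mathcal I}h_i\geq N\Gamma_n-6\sqrt{N\ell}.
\]
\end{IEEEproof}

It follows that $\Gamma_n$ determines the scaling exponent. The upper bound in the next lemma follows the achievability argument of \cite{MHU16}.

\begin{lemma}\label{gap}
Let $I(W)\in(0,1)$ and $\epsilon\in(0,1)$. Then $\Delta_N=N^{o(1)}\Gamma_n$, and hence
\[
2^{-1/\mu(W)}=\limsup_n\Gamma_n^{1/n}.
\]
The same holds if $P_e$ is replaced by the right side of \eqref{union} in the definition of $\Delta_N$.
\end{lemma}
\begin{IEEEproof}
By \eqref{34}, $\Gamma_n\geq(3/4)^nu$, so $\sqrt N\,\Gamma_n\to\infty$. Lemma~\ref{conv} then gives $\Delta_N\geq\Gamma_n/2$ for large $n$, under either definition.

Conversely, let $R=\Pr(H_n\leq\epsilon/N)$. The $NR$ channels with entropy at most $\epsilon/N$ have error probabilities that sum to at most $\epsilon$. The same is then true for the polar code of rate $R$. For every $\gamma\in(0,\frac12]$, Lemma~\ref{tight} gives
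\[
\Delta_N\leq I(W)-R\leq\EE\bigl[(1-H_n)\mathbf 1_{\{H_n>\epsilon/N\}}\bigr]\leq(N/\epsilon)^\gamma\,\EE J_n^\gamma\leq C_\gamma u^{\gamma-1}(N/\epsilon)^\gamma\,\Gamma_n .
\]
Since $\gamma$ can be arbitrarily small, the lemma follows.
\end{IEEEproof}

We can now finish the proof of Theorem~\ref{main}. In both cases we have
\begin{equation}\label{final}
\Gamma_n\geq2\alpha N^{-1/\mu}\qquad\text{for all }n\geq0,
\end{equation}
with $\alpha$ of the stated form. In case (a), this is Lemma~\ref{BMS}(a). In case (b), put $\theta=2^{-1/\mu}$. Since $\mu<\mu_{\BEC}$, Lemma~\ref{gap} shows that $\theta$ satisfies the hypothesis of Lemma~\ref{bec}, and \eqref{MHU} shows that $\theta<\lambda$. So Lemma~\ref{BMS}(b) applies.

Suppose that $R\geq I(W)-\alpha N^{-1/\mu}$. If $P_e=1$, there is nothing to prove. Otherwise, Lemma~\ref{conv} and \eqref{final} give $6\sqrt{\ell/N}\geq\alpha N^{-1/\mu}$. That is, $\ell\geq\alpha^2N^{1-2/\mu}/36$, which is \eqref{concl}. Corollary~\ref{cor} follows from \eqref{final} in case (a), Lemma~\ref{gap} and \eqref{MHU}. \hfill$\blacksquare$

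\section{Open problems}\label{open}
Three questions are left unanswered.

1) The best universal exponent is $\mu_{\BEC}$, but its value is not known exactly. It remains to certify the estimate $3.627$, to show that $\mu(\BEC(z))$ does not depend on $z$, and to decide whether Theorem~\ref{main}(b) holds at $\mu=\mu_{\BEC}$.

2) The constant $3.66$ comes from a test function chosen to keep the verification short, and we do not expect it to be optimal. A Gaussian approximation suggests a value near $4$ \cite{KMTU10}. Do all BMS channels other than the erasure channels have the same scaling exponent?

3) Lemma~\ref{conv} uses the fact that each bit is decided before the later frozen bits are taken into account. It would be interesting to know whether a bound like \eqref{concl} holds for polar codes under maximum-likelihood decoding.

\begin{thebibliography}{99}
\bibitem{Ari09} E.~Ar\i kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.
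\bibitem{AT09} E.~Ar\i kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE ISIT}, 2009.
\bibitem{KMTU10} S.~B. Korada, A.~Montanari, E.~Telatar, and R.~Urbanke, ``An empirical scaling law for polar codes,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{MHU16} M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016. arXiv:1501.02444.
\bibitem{WLVG} H.-P. Wang, T.-C. Lin, A.~Vardy, and R.~Gabrys, ``Sub-4.7 scaling exponent of polar codes,'' arXiv:2204.11683.
\bibitem{GHU12} A.~Goli, S.~H. Hassani, and R.~Urbanke, ``Universal bounds on the scaling behavior of polar codes,'' in \emph{Proc. IEEE ISIT}, 2012. arXiv:1205.2876.
\bibitem{HAU14} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014. arXiv:1304.4778.
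\bibitem{BT13} M.~Bastani Parizi and E.~Telatar, ``On the correlation between polarized BECs,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{ST17} B.~Shuval and I.~Tal, ``A lower bound on the probability of error of polar codes over BMS channels,'' arXiv:1701.01628.
\bibitem{GX15} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015. arXiv:1304.4321.
\bibitem{RiU08} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{DGGLW} I.~Duursma, R.~Gabrys, V.~Guruswami, T.-C. Lin, and H.-P. Wang, ``Accelerating polarization via alphabet extension,'' arXiv:2207.04522.
\bibitem{LHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2, no.~2, 2019. arXiv:1812.10129.
\bibitem{MOS13} E.~Mossel, K.~Oleszkiewicz, and A.~Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol.~23, 2013. arXiv:1108.1210.
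\end{thebibliography}

\end{document}
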